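\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathcal F}
\newcommand{\hth}{\hat\theta}
\begin{document}

\noindent{\bf\Large Optimal Detection and Dating of Changes in Functional Linear Models with Nonstationary Regressors}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\[1ex]
We test whether the operator of a functional linear model stayed constant when the law of the regressors may change and may depend on past responses. Given bounds on the size of the errors and of the operator, our test keeps its level in finite samples for every predictable sequence of regressors. If the covariances of the regressors remain comparable to some unknown trace class operator, it detects each of an unknown number of changes. Neither smoothness of the operator nor separation of eigenvalues is needed. We also construct an estimator of the time of change. Under the usual decay of the eigenvalues, the detection rate (for light-tailed errors) and the dating error match lower bounds for independent Gaussian regressors with known covariance. Thus nonstationarity, feedback and the unknown operator cost only constant factors.

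\section{Introduction}\label{s:intro}

Let $(X_n,Y_n)$, $1\le n\le N$, be pairs of random curves in $H=L^2[0,1]$ linked by
\begin{equation}\label{e:model}
Y_n(t)=\int_0^1\Psi_n(s,t)X_n(s)\,ds+\epsilon_n(t).
\end{equation}
The kernels $\Psi_n$ are nonrandom, and we identify them with their integral operators. The curves could be the intraday returns of a market index and of an asset. The choice $X_n=Y_{n-1}$ gives a functional autoregression. We call $k$ a change-point if $\Psi_k\ne\Psi_{k+1}$, and we write $r$ for the number of change-points. The problem is to test
$$
H_0:\ r=0\qquad\text{against}\qquad H_A:\ r\ge1
$$
and, under $H_A$, to locate the changes.

Horv\'ath and Reeder (2012) assumed stationary regressors and errors, projected \eqref{e:model} onto fixed numbers of principal components, and found the null limit of a cumulative sum detector. Horv\'ath et al.\ (2010) and Aue et al.\ (2014) gave related projection methods. Such tests miss changes outside the chosen subspace. They also confuse a change in the operator with a change in the regressors, a difficulty that Hansen (2000) studied for scalar data. For instance, let $X_n=\xi_nv_1+\zeta_nv_2$ and $Y_n=\zeta_nw+\epsilon_n$, with $v_1,v_2$ orthonormal. Let $\xi_n$ and $\zeta_n$ have variances $2$ and $1$, and let their covariance switch from $1$ to $-1$ in the middle of the sample. Then $H_0$ holds and the pooled first principal component is $v_1$, but the regression coefficient on that component jumps from $w/2$ to $-w/2$.

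Kutta et al.\ (2022) tested for relevant changes under smoothness conditions on the operator. The closest work is by Kumar et al.\ (2024), who located multiple changes for scalar responses and stationary mixing regressors. They require a change to exceed the error of \emph{estimating} the slope. Testing is easier than estimation, as Hilgert et al.\ (2013) showed for the hypothesis of a zero slope. For changes in a vector mean, the optimal testing rates are in Liu et al.\ (2021) and Pilliat et al.\ (2023), and Wang and Shao (2023) found the dating error $d/(N\kappa^4)$ for a dense change of size $\kappa$ in dimension $d$. Cho and Li (2025) treated regression with independent Gaussian regressors. Their bound for dense changes contains the condition number of the covariance, which is infinite for curves.

We show that the rates of the mean problem can be attained in \eqref{e:model}, with nonstationary regressors and with feedback. Suppose that a change has size $\kappa$ in the prediction norm, lies mostly in $d$ principal directions, and is at distance of order $h$ from the other changes. If $\sigma$ is the noise level, then the detection boundary and the optimal dating error are, up to constants,
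\begin{equation}\label{e:rates}
h\kappa^2=\sigma^2\bigl(\sqrt{dL}+L\bigr)\qquad\text{and}\qquad\frac{\sigma^2}{\kappa^2}+\frac{\sigma^4d}{h\kappa^4},
\end{equation}
where $L=1+\log(N/h)+\log\log(4d)$. The obstacle is the unknown operator. It is infinite-dimensional, it can be much larger than the change, and it cannot be estimated with the accuracy that \eqref{e:rates} demands. We remove it by weighting the responses.

\medskip
We use $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ and Hilbert--Schmidt norms and inner products, $\|\cdot\|_\op$ for the operator norm and $|\cdot|$ for the Euclidean norm. The operator $u\mapsto\la y,u\ra x$ is written $xy^*$, and a scalar also stands for that multiple of the identity. Operators are ordered as quadratic forms. A \emph{block} is a set $J$ of consecutive integers, and $G(J)=\sum_{n\in J}X_nX_n^*$.

Fix $\tau>0$, integers $d\ge1$ and $K\ge2$, and a pilot block $I_0$ of length $h$. Let $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ and $\hat v_1,\hat v_2,\dots$ be the eigenvalues and eigenfunctions of $\hat C=G(I_0)/h$, and put
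$$
B=\bigl(\hat\lambda_1^{1/2}\hat v_1,\dots,\hat\lambda_d^{1/2}\hat v_d\bigr):\mathbb R^d\to H,\qquad\text{so that}\qquad 0\le\hat C-BB^*\le\hat\lambda_{d+1}.
$$
Let $I$ be a later block of length $g$, where $4K^4\le g\le h$. For weights $a_n\in\mathbb R^d$ define
$$
\hth(I)=\sum_{n\in I}Y_na_n^*\qquad\text{and}\qquad D(I)=B-\sum_{n\in I}X_na_n^*.
$$
If $\Psi_n=\Psi$ on $I$, then
\begin{equation}\label{e:decomp}
\hth(I)-\Psi B=\sum_{n\in I}\epsilon_na_n^*-\Psi D(I).
\end{equation}
We want small weights that make $D(I)$ small. We also want $a_n$ to depend only on $X_1,\dots,X_n$, since later regressors may depend on $\epsilon_n$. Least squares weights do not have this property.

Put $\rho=1-1/(2K^2)$, and let $m$ be the smallest integer with $\rho^m\le g^{-1/2}$. Starting from the left end of $I$, take consecutive blocks $J_1,\dots,J_m$ of lengths $\ell_i=\lfloor(1-\rho)\rho^{i-1}g\rfloor$. They fit into $I$. Since $(1-\rho)\rho^{i-1}g\ge g^{1/2}/(2K^2)\ge1$, we have
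\begin{equation}\label{e:ell}
\ell_i\ge\rho^{i-1}g/(4K^2)\ge g^{1/2}/(4K^2).
\end{equation}
Set $S_1=B$ and
\begin{equation}\label{e:rec}
U_i=K^{-1}(\ell_i\hat C+\tau)^{-1}S_i,\qquad S_{i+1}=S_i-(G(J_i)+\tau)U_i,\qquad a_n=U_i^*X_n\quad(n\in J_i).
\end{equation}
The remaining weights in $I$ are zero. Going through $I$ from left to right, we also replace $a_n$ by zero whenever keeping it would violate
\begin{equation}\label{e:budget}
\Bigl\|\sum_{j\in I,\ j\le n}a_ja_j^*\Bigr\|_\op\le\nu_g,\qquad\text{where }\nu_g=25K^4/g .
\end{equation}
We call $I$ \emph{balanced} if $\|D(I)\|_\op^2\le\tau\nu_g$. This can be checked from the data.

Finally, cut an interval $W=(t,t+6h]$ into consecutive blocks $I_0,I_1,I_2,I_*,I_3,I_4$ of length $h$. With $I_0$ as the pilot, our detector for a change in $I_*$ is
\begin{equation}\label{e:T}
T(W,d,K)=\bigl\la\hth(I_3)-\hth(I_1),\ \hth(I_4)-\hth(I_2)\bigr\ra .
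\end{equation}

Predictable weights were used for finite-dimensional and sparse regression by Deshpande et al.\ (2018, 2023) and Khamaru et al.\ (2021). The recursion \eqref{e:rec} is a Richardson iteration with fresh data at each step, similar to the iterative sketch of Pilanci and Wainwright (2016). It is dual to gradient descent run backward in time, which Kowshik et al.\ (2021) used for autoregressions. What is new here is the combination of shrinking blocks with a fixed ridge $\tau$. It makes $\|D(I)\|_\op$ of order $g^{-1/2}$ for every trace class covariance, with no logarithmic loss in \eqref{e:budget}.

\section{Main Results}\label{s:main}

We allow three types of errors. Write $\|\xi\|_{(4)}=(E\|\xi\|^4)^{1/4}$.

\begin{Assumption}\label{a:err}
One of the following holds for a given $\sigma>0$.

(a) For some filtration $(\F_n)$, $X_n$ is $\F_{n-1}$-measurable, $\epsilon_n$ is $\F_n$-measurable, $E(\epsilon_n|\F_{n-1})=0$ and $E(\exp(2\|\epsilon_n\|^2/\sigma^2)|\F_{n-1})\le e$.

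(b) As in (a), with the last condition replaced by $E(\|\epsilon_n\|^2|\F_{n-1})\le\sigma^2$.

(c) $\epsilon_n=f_n(\eta_n,\eta_{n-1},\dots)$, where the $\eta_i$ are independent of each other and of the regressors, $E\epsilon_n=0$ and $\|\epsilon_n\|_{(4)}<\infty$. Moreover, $\sum_{j\ge0}(1+j)^{1/2}\sup_n\|\epsilon_{n,j}\|_{(4)}\le\sigma/3$, where
$$
\epsilon_{n,j}=E(\epsilon_n|\eta_i,\,i\le n-j)-E(\epsilon_n|\eta_i,\,i<n-j).
$$
\end{Assumption}

Cases (a) and (b) allow feedback and conditional heteroscedasticity. Case (c) allows serial correlation. Its summability condition holds for some $\sigma$ if the approximation errors in Assumption 2.4 of Horv\'ath and Reeder (2012) remain summable when the $j$th is multiplied by $j^{1/2}$. We do not cover errors that are merely uncorrelated with the regressors, which those authors permit under stationarity.

\begin{Assumption}\label{a:R}
$\|\Psi_n\|\le R$ for all $n$ and a given $R$, and $\tau=\sigma^2/R^2$.
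\end{Assumption}

Some bound of this kind is necessary. If the regressors are nonrandom and linearly independent, then any values $\Psi_nX_n$ can be produced by one operator of finite rank. A test that kept its level for all regressors and all operators would have trivial power there. The value of $R$ affects our results only through a minimal block length $h_0$.

Put $\phi(x)=e^{-x}$ in case (a) and $\phi(x)=1/x$ in cases (b) and (c), and let $z(d,x)=\sqrt{dx}+x$. Given $0<\alpha<1$, define $x(h,d,K)\ge1$ as the solution of
\begin{equation}\label{e:x}
28\,\phi(x)=\frac{\alpha\,(h/N)^2}{K(1+\log_2d)^2}.
\end{equation}
We scan all intervals $W=(t,t+6h]\subset(0,N]$ with $h$ a power of two and $t$ a multiple of $h$. We \emph{flag} $W$ if, for some powers of two $d\ge1$ and $K\ge2$ with $4K^4\le h$, the blocks $I_1,\dots,I_4$ are balanced and
\begin{equation}\label{e:flag}
T(W,d,K)>40\,\sigma^2\nu_h\,z\bigl(d,x(h,d,K)\bigr).
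\end{equation}
Only $d\le h$ needs to be tried, since $\hat C$ has rank at most $h$. We reject $H_0$ if some interval is flagged. Let $\hat r$ be the largest number of disjoint flagged intervals.

\begin{Theorem}\label{t:level}
If Assumptions \ref{a:err} and \ref{a:R} hold, then with probability at least $1-\alpha$ no interval on which $\Psi_n$ is constant is flagged. In particular, $P(\hat r\le r)\ge1-\alpha$, and the test has level $\alpha$.
\end{Theorem}

The regressors need no stationarity, mixing or moments, so trends, unit roots and explosive autoregressions are included. Simultaneous guarantees of this form were given for finite-dimensional models by Fryzlewicz (2024). The threshold increases with $\sigma$. Hence, for fixed $\tau$, it may be computed with an estimate $\hat\sigma$, at the price of adding $P(\hat\sigma<\sigma)$ to $\alpha$.

To have power, the regressors before and after a change must explore the same directions.

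\begin{Assumption}\label{a:X}
There are a trace class operator $C\ge0$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, and a constant $K_0\ge1$ such that for all $u,u_1,\dots,u_N\in H$ and all $n$,
\begin{gather}
E\exp\Bigl(\sum_{j=1}^N\la u_j,X_j\ra\Bigr)\le\exp\Bigl(\frac{K_0}2\sum_{j=1}^N\la Cu_j,u_j\ra\Bigr),\label{e:X1}\\
P\bigl(\la u,X_n\ra^2\ge\la Cu,u\ra/K_0\,\big|\,X_1,\dots,X_{n-1}\bigr)\ge1/K_0.\label{e:X2}
\end{gather}
\end{Assumption}

Neither $C$ nor $K_0$ is used by the test. Suppose that, given the past, $X_n$ is centered Gaussian with a covariance between $cC$ and $C$ that depends on the past in any way. Then the assumption holds with $K_0=4/c$. It also holds for the autoregression $X_n=Y_{n-1}$, $Y_0=\epsilon_0$, if the errors are conditionally Gaussian in this sense and $\Psi_nC\Psi_n^*\le\vartheta^2C$ with $\vartheta<1$. Indeed, $\sum\la u_n,X_n\ra=\sum\la w_j,\epsilon_j\ra$, where $\|C^{1/2}w_j\|\le\sum_{n>j}\vartheta^{n-j-1}\|C^{1/2}u_n\|$. So Young's inequality gives \eqref{e:X1}, the last error gives \eqref{e:X2}, and $K_0=\max(4/c,(1-\vartheta)^{-2})$ will do.

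For a change-point $k$ we write
$$
\Delta=\Psi_{k+1}-\Psi_k,\qquad\kappa=\|\Delta C^{1/2}\|.
$$

\begin{Theorem}\label{t:power}
If Assumptions \ref{a:err}--\ref{a:X} hold, then there are constants $A=A(K_0)$ and $h_0=h_0(C,\tau,K_0)$ with the following property. Let $h\ge h_0$ and $d$ be powers of two, and put $L=x(h,d,1)$. Let $k$ be a change-point such that $(k-4h,k+3h]\subset(0,N]$ and $\Psi_n$ is constant on each of $(k-4h,k]$ and $(k,k+3h]$. If
\begin{equation}\label{e:snr}
\kappa^2\ge A\Bigl\{\lambda_{d+1}\|\Delta\|^2+\sigma^2\,\frac{\sqrt{dL}+L}{h}\Bigr\},
\end{equation}
then, with probability at least $1-\alpha(h/N)^2-Ae^{-\sqrt h/A}$, a subinterval of $(k-4h,k+3h]$ containing $k$ and $k+1$ is flagged.
\end{Theorem}

The test knows neither $h$ nor $d$, and both may differ from one change to another. Suppose that the $i$th change satisfies the conditions with $h=h_i$, for every $i$, and that it is at distance at least $7h_i$ from the other changes. Then the resulting intervals are disjoint, so
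$$
P(\hat r=r)\ge1-2\alpha-A\sum_{i=1}^re^{-\sqrt{h_i}/A}.
$$
For fixed $\alpha$, $L$ is of order $1+\log(N/h)+\log\log(4d)$ in case (a). If $h\asymp N$, then $L$ is of order $\log^2(2d)$ in cases (b) and (c). If a single $d$ is chosen in advance, the factor $(1+\log_2d)^2$ can be deleted from \eqref{e:x}, and $L$ no longer depends on $d$. In all three cases, if $h\asymp N$ and $\Delta_0$ is any fixed operator with $\Delta_0C^{1/2}\ne0$, then \eqref{e:snr} holds for $\Delta=c\Delta_0/\sqrt N$ once $c$ is large.

\medskip
Next we date a change in the block $I_*$ of an interval $(t,t+6h]$. Here $h$ is a power of two, $t$ is arbitrary, and $d$ and $K$ are given. For a block $J\subset I_*$ let
$$
Q(J)=\bigl\la\hth(I_3)-\hth(I_1),\ \hth(J)-\tfrac12(\hth(I_2)+\hth(I_4))\bigr\ra,
$$
always with the pilot $I_0$. Start with $I_*$ as the current interval. Cut the current interval into four equal cells, and let $j$ be the number of cells with $Q(J)<0$. Keep the cells numbered $j'$ and $j'+1$, where $j'=\min(\max(j,1),3)$. Repeat as long as the cells have length at least $4K^4$. Let $\hat k$ be the right endpoint of the last interval.

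\begin{Theorem}\label{t:date}
Suppose that Assumptions \ref{a:err}--\ref{a:X} hold. There is $K_*=K_*(K_0)$ such that for each $K\ge K_*$ there are $A=A(K_0,K)$ and $h_0=h_0(C,\tau,K_0,K)$ with the following property. If $\Psi_n$ is constant on each of $(t,k]$ and $(k,t+6h]$, where $k\in I_*$, $\kappa>0$ and $\kappa^2\ge A\lambda_{d+1}\|\Delta\|^2$, then for all $y\ge h_0$
$$
P(|\hat k-k|>y)\le A\,\phi\Bigl(\frac y{A\omega}\Bigr)+Ae^{-\sqrt y/A},\qquad\text{where }\ \omega=\frac{\sigma^2}{\kappa^2}+\frac{\sigma^4d}{h\kappa^4}.
$$
\end{Theorem}

The position $t$ can be taken from the test. Given a flagged interval of length at most $h/2$, choose a multiple $t$ of $h/2$ that places it inside $I_*$. Only two such multiples put $k$ in $I_*$. So, if no other change and no endpoint is within $4h$ of $k$, the bound is at most doubled on the event that the flagged interval contains $k$.

Our numerical constants are crude and the test is conservative. The theorems identify rates; they do not give sharp critical values.

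\section{Lower Bounds}\label{s:lower}

In this section the $X_n$ are independent centered Gaussian curves with a known covariance $C$, whose eigenfunctions are $v_j$. The errors are $\epsilon_n=s_n\eta_nw$. Here $\|w\|=1$, the $\eta_n$ are independent standard normal variables, independent of the regressors, and $0<s_n\le\sigma/3$ are constants. Assumptions \ref{a:err}(a) and \ref{a:X} hold, the latter with $K_0=4$. Let $\mathcal S(d,\kappa)$ be the set of operators $\Delta=\sum_{j\le d}f_jv_j^*$ with $f_j\in H$ and $\|\Delta C^{1/2}\|=\kappa$. We consider pairs $(d,\kappa)$ with
\begin{equation}\label{e:adm}
0<\kappa^2\le\min(\sigma^2/18,\ R^2\lambda_d).
\end{equation}
Then $\|\Delta\|^2\le\kappa^2/\lambda_d\le R^2$ on $\mathcal S(d,\kappa)$.

\begin{Theorem}\label{t:low1}
Let $1\le h\le N/3$, let $\mathcal D$ be a finite nonempty set of powers of two, and put
$$
L=1+\log\bigl\{(\lfloor N/h\rfloor-2)|\mathcal D|\bigr\},\qquad\kappa_d^2=c\,\sigma^2(\sqrt{dL}+L)/h .
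$$
Suppose that \eqref{e:adm} holds for $(d,\kappa_d)$, $d\in\mathcal D$. Consider the alternatives with $\Psi_n=\Delta\in\bigcup_{d\in\mathcal D}\mathcal S(d,\kappa_d)$ on one block $(jh,(j+1)h]$, $1\le j\le\lfloor N/h\rfloor-2$, and $\Psi_n=0$ elsewhere. For every test, the sum of the largest error probability under $\Psi_n\equiv0$ and the largest error probability under these alternatives is at least $1-9\sqrt c$.
\end{Theorem}

\begin{Theorem}\label{t:low2}
Let \eqref{e:adm} hold with $d\le N$, and let $1\le k_0<k_0+g<N$ be integers with
$$
g\le\frac1{2000}\Bigl(\frac{\sigma^2}{\kappa^2}+\frac{\sigma^4d}{N\kappa^4}\Bigr).
$$
For every estimator $\hat k$ there is a model with a single change, from $0$ to some $\Delta\in\mathcal S(d,\kappa)$ at some $k\in\{k_0,k_0+g\}$, in which $P(|\hat k-k|\ge g/2)\ge1/4$.
\end{Theorem}

Suppose that $\lambda_{bj}\le\lambda_j/2$ for some integer $b$ and all $j$, as under polynomial or exponential decay. For $\Delta\in\mathcal S(d,\kappa)$, the term $A\lambda_{d+1}\|\Delta\|^2$ in Section \ref{s:main} falls below $\kappa^2/2$ when $d$ is multiplied by a constant. Hence Theorem \ref{t:power} in case (a) matches Theorem \ref{t:low1}. Theorem \ref{t:date} with $h\asymp N$ matches Theorem \ref{t:low2} in all three cases. As in Spokoiny (1996), the iterated logarithm is the price of not knowing $d$, since a range such as $[\sqrt d,d]$ contains of order $\log d$ powers of two.

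For example, let $\lambda_j\asymp j^{-\gamma}$ with $\gamma>1$, let $h\asymp N$, and assume nothing about the operators beyond $\|\Psi_n\|\le R$. Taking $d\asymp\kappa^{-2/\gamma}$, we obtain three regimes for small $\kappa$:
\begin{center}
\begin{tabular}{ll}
$\kappa^2\ll N^{-2\gamma/(2\gamma+1)}$ & no test has uniform power;\\
$N^{-2\gamma/(2\gamma+1)}\ll\kappa^2\ll N^{-\gamma/(\gamma+1)}$ & the optimal dating error is of order $\kappa^{-4-2/\gamma}/N$;\\
$\kappa^2\gtrsim N^{-\gamma/(\gamma+1)}$ & the optimal dating error is of order $\kappa^{-2}$.
\end{tabular}
\end{center}
The setting of Kumar et al.\ (2024) takes this form when the square root of their reproducing kernel is applied to $X_n$. Their Assumption 3 (arXiv version) requires $h\kappa^2$ to exceed $(N/h)N^{1/(\gamma+1)}$ times a power of $\log N$, with $\gamma>2$. It therefore reaches only the third regime. Their mixing and moment conditions neither contain ours nor are contained in them.

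\section{Inequalities for Random Processes in Hilbert Spaces}\label{s:random}

The proofs rest on two probabilistic results. The first controls weighted sums of the errors. Its proof uses a potential of the kind familiar from self-normalized martingales (cf.\ Abbasi-Yadkori et al.\ (2011)).

\begin{Theorem}\label{t:mart}
Suppose that Assumption \ref{a:err} holds. Let the block $I$ precede the block $I'$, and let $a_n\in\mathbb R^d$ be functions of $X_1,\dots,X_n$ with $\sum_Ia_na_n^*\le\nu$ and $\sum_{I'}a_na_n^*\le\nu'$, where $\nu,\nu'$ are constants. Put $M=\sum_I\epsilon_na_n^*$ and $M'=\sum_{I'}\epsilon_na_n^*$. Let $\Theta:\mathbb R^d\to H$ be a function of the regressors preceding $I$. Then for $x\ge1$
\begin{align}
P\bigl(|\la\Theta,M\ra|>\sigma\|\Theta\|\sqrt{2\nu x}\bigr)&\le2\phi(x),\label{e:m1}\\
P\bigl(\|M\|>3\sigma\sqrt{d\nu x}\bigr)&\le\phi(x),\label{e:m2}\\
P\bigl(|\la M,M'\ra|>4\sigma^2\sqrt{\nu\nu'}\,z(d,x)\bigr)&\le3\phi(x).\label{e:m3}
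\end{align}
\end{Theorem}

\begin{proof}
By scaling we take $\nu=\nu'=1$. Then $|a_n|\le1$, the sum of $|a_n|^2$ over either block is at most $d$, and the sum of $\|\Theta a_n\|^2$ is at most $\|\Theta\|^2$.

\emph{Case (a).} Write $E_n$ for expectation given $\F_{n-1}$. By Jensen's inequality, $E_n\exp(c\|\epsilon_n\|^2/\sigma^2)\le e^{c/2}$ for $0\le c\le2$. It follows that
\begin{equation}\label{e:mgf}
E_n\exp\la u,\epsilon_n\ra\le\exp(\sigma^2\|u\|^2/2).
\end{equation}
To see this, use $e^y\le y+e^{y^2}$ if $\sigma^2\|u\|^2\le2$, and $\la u,\epsilon_n\ra\le\sigma^2\|u\|^2/4+\|\epsilon_n\|^2/\sigma^2$ otherwise. Since $\la\Theta,M\ra=\sum\la\Theta a_n,\epsilon_n\ra$, Chernoff's bound gives \eqref{e:m1}. This argument applies to any $\Theta$ that is measurable with respect to $\F_{\min I-1}$.

Let $M_n$ be the partial sums of $M$, let $\Gamma_n=(1+\sum_{j\in I,\,j\le n}a_ja_j^*)^{-1}$ and put $q_n=\tr(M_n\Gamma_nM_n^*)$. With $s=a_n^*\Gamma_{n-1}a_n\le|a_n|^2$ and $u=M_{n-1}\Gamma_{n-1}a_n$, the Sherman--Morrison formula gives
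$$
q_n-q_{n-1}=\frac{-\|u\|^2+2\la u,\epsilon_n\ra+s\|\epsilon_n\|^2}{1+s}.
$$
By the Cauchy--Schwarz inequality and \eqref{e:mgf},
$$
E_n\exp\Bigl(\frac{q_n-q_{n-1}}{4\sigma^2}\Bigr)\le\exp\Bigl(-\frac{\|u\|^2}{4\sigma^2(1+s)}+\frac{\|u\|^2}{4\sigma^2(1+s)^2}+\frac s8\Bigr)\le e^{|a_n|^2/8}.
$$
The final value $q$ therefore satisfies $E\exp(q/(4\sigma^2))\le e^{d/8}$. Since $\Gamma_n\ge1/2$, we have $\|M\|^2\le2q$, and so
\begin{equation}\label{e:norm}
P\bigl(\|M\|^2>\sigma^2(d+8x)\bigr)\le e^{-x}.
\end{equation}
This implies \eqref{e:m2}. To get \eqref{e:m3}, apply \eqref{e:m1} to $M'$ with $\Theta=M$, and then use \eqref{e:norm}.

\emph{Cases (b) and (c).} By Chebyshev's inequality it is enough to show that
\begin{equation}\label{e:second}
E\la\Theta,M\ra^2\le\sigma^2\ \text{ if }\|\Theta\|\le1,\qquad E\|M\|^2\le\sigma^2d,\qquad E\la M,M'\ra^2\le\sigma^4d.
\end{equation}
In case (b) these follow from the orthogonality of martingale differences, the last one after conditioning on $\F_{\max I}$.

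In case (c) we condition on the regressors, so that the weights and $\Theta$ are constants. Martingale differences $\xi_n$ in a Hilbert space satisfy
\begin{equation}\label{e:burk}
\Bigl\|\sum\xi_n\Bigr\|_{(4)}\le2\Bigl(\sum\|\xi_n\|_{(4)}^2\Bigr)^{1/2}.
\end{equation}
Indeed, if a partial sum $S$ and the next term $\xi$ have norms $a$ and $b$, then $E\|S+\xi\|^4\le a^4+6a^2b^2+4ab^3+b^4\le(a^2+4b^2)^2$.

Put $\delta_j=\sup_n\|\epsilon_{n,j}\|_{(4)}$ and $\delta=\sum(1+j)^{1/2}\delta_j\le\sigma/3$. We have $\epsilon_n=\sum_j\epsilon_{n,j}$, and for each $j$ the $\epsilon_{n,j}$ are martingale differences. Applying \eqref{e:burk} for each $j$ and summing, we get
$$
\|\la\Theta,M\ra\|_{(4)}\le2\delta\|\Theta\|,\qquad\|M\|_{(4)}\le2\delta\sqrt d,\qquad\|My\|_{(4)}\le2\delta|y|\quad(y\in\mathbb R^d).
$$
This proves the first two bounds in \eqref{e:second}. For the third, split $M'=M''+M'''$, where $M''$ collects the terms $\epsilon_{n,j}a_n^*$ with $n-j>\max I$. For fixed $j$ the corresponding variables $\la Ma_n,\epsilon_{n,j}\ra$ are orthogonal, so
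$$
(E\la M,M''\ra^2)^{1/2}\le\sum_j\delta_j\Bigl(\sum_{n\in I'}\|Ma_n\|_{(4)}^2\Bigr)^{1/2}\le2\delta^2\sqrt d.
$$
For fixed $j$, the sum $M'''$ has at most $j$ terms, so $\|M'''\|_{(4)}\le2\sum_jj^{1/2}\delta_j\le2\delta$. Hence $(E\la M,M'''\ra^2)^{1/2}\le4\delta^2\sqrt d$. Since $6\delta^2\le\sigma^2$, the proof is complete.
\end{proof}

The second result is the only place where Assumption \ref{a:X} is used. It combines the Gaussian integration of Hsu et al.\ (2012) with a small ball argument, as in Simchowitz et al.\ (2018).

\begin{Theorem}\label{t:gram}
If Assumption \ref{a:X} holds, then there are $K_1=K_1(K_0)\ge2$ and $\ell_0=\ell_0(C,\tau,K_0)$ such that each block $J$ of length $\ell\ge\ell_0$ satisfies
\begin{equation}\label{e:reg}
K_1^{-1}(\ell C+\tau)\le G(J)+\tau\le K_1(\ell C+\tau)
\end{equation}
with probability at least $1-2e^{-\ell/K_1}$.
\end{Theorem}

\begin{proof}
Put $G=G(J)$, $\mu=\tau/\ell$, $\Sigma=C(C+\mu)^{-1}$ and $d_\ell=\tr\Sigma$. By dominated convergence,
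$$
d_\ell/\ell=\sum_j\lambda_j/(\ell\lambda_j+\tau)\to0\qquad(\ell\to\infty).
$$
For a unit vector $y\in\mathbb R^J$ let $V_y=\sum_{n\in J}y_n(C+\mu)^{-1/2}X_n$. By \eqref{e:X1}, $E\exp\la u,V_y\ra\le\exp(K_0\la\Sigma u,u\ra/2)$. Take $u=(2K_0)^{-1/2}Z$, where $Z$ is standard normal on the span of finitely many eigenfunctions of $C$. Integrating over $Z$ and letting the span increase to $H$, we get
$$
E\exp\bigl(\|V_y\|^2/(4K_0)\bigr)\le\det(1-\Sigma/2)^{-1/2}\le e^{d_\ell/2}.
$$
The unit sphere has a $1/2$-net with at most $5^\ell$ points. If $d_\ell\le\ell$, then $\|V_y\|^2\le16K_0\ell$ on this net, except with probability $5^\ell e^{d_\ell/2-4\ell}\le e^{-\ell}$. On that event $\sup_y\|V_y\|^2\le64K_0\ell$, which means that
\begin{equation}\label{e:upper}
G\le K'(\ell C+\tau),\qquad K'=64K_0.
\end{equation}

Let $H'$ be the span of the eigenfunctions with $\lambda_j>\mu$. Its dimension is at most $2d_\ell$, and \eqref{e:upper} gives $\|G^{1/2}u\|\le(2K'\ell)^{1/2}\|C^{1/2}u\|$ on $H'$. Fix $u\in H'$ with $\|C^{1/2}u\|=1$. By \eqref{e:X2}, the number of $n\in J$ with $\la u,X_n\ra^2\ge1/K_0$ is stochastically larger than a binomial variable with parameters $\ell$ and $1/K_0$. Thus
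$$
\|G^{1/2}u\|\ge(\ell/2)^{1/2}/K_0
$$
except with probability $e^{-\ell/(8K_0)}$. Take a net of such $u$ with mesh $1/(4K_0\sqrt{K'})$ in the norm $\|C^{1/2}u\|$. It has at most $(12K_0\sqrt{K'})^{2d_\ell}$ points, which is less than $e^{\ell/(16K_0)}$ for large $\ell$. So, outside a further event of probability $e^{-\ell/(16K_0)}$,
$$
\ell\la Cu,u\ra\le8K_0^2\la Gu,u\ra\qquad\text{for all }u\in H'.
$$
Now write a general $u$ as $u'+u''$ with $u'\in H'$ and $u''\perp H'$. Then $\ell\la Cu'',u''\ra\le\tau\|u\|^2$, and $\la Gu'',u''\ra\le2K'\tau\|u\|^2$ by \eqref{e:upper}. Hence
$$
\ell\la Cu,u\ra\le8K_0^2\la Gu',u'\ra+\tau\|u\|^2\le16K_0^2\la Gu,u\ra+(32K_0^2K'+1)\tau\|u\|^2.
$$
The result follows with $K_1=32K_0^2K'+2$.
\end{proof}

\section{Proof of Theorems \ref{t:level}--\ref{t:date}}\label{s:proofs}

The argument has three parts. Lemma \ref{l:err} bounds the error of $\hth(I)$ on balanced blocks for arbitrary regressors, and this alone gives Theorem \ref{t:level}. Lemma \ref{l:bal} is a deterministic statement about the recursion \eqref{e:rec}. Lemma \ref{l:sig} combines it with Theorem \ref{t:gram} to show that blocks are balanced and that $B$ retains the signal.

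If $\Psi_n=\Psi$ on $I$, we write $\xi(I)=\hth(I)-\Psi B$.

\begin{Lemma}\label{l:err}
Suppose that Assumptions \ref{a:err} and \ref{a:R} hold. Let $I$ and $I'$ be disjoint blocks after the pilot, of lengths $g$ and $g'$, on each of which $\Psi_n$ is constant. Let $\Theta$ be a function of the pilot regressors, and let $x\ge1$. The probability that $I$ is balanced and
\begin{equation}\label{e:lin}
|\la\Theta,\xi(I)\ra|\le3\sigma\|\Theta\|\sqrt{\nu_gx}
\end{equation}
fails is at most $2\phi(x)$. The probability that both blocks are balanced and
\begin{equation}\label{e:bil}
|\la\xi(I),\xi(I')\ra|\le10\sigma^2\sqrt{\nu_g\nu_{g'}}\,z(d,x)
\end{equation}
fails is at most $5\phi(x)$.
\end{Lemma}

\begin{proof}
The weight $a_n$ depends only on $X_1,\dots,X_n$, and \eqref{e:budget} always holds, so Theorem \ref{t:mart} applies. By \eqref{e:decomp}, $\xi(I)=M-\Psi D(I)$. If $I$ is balanced, then
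$$
\|\Psi D(I)\|\le\|\Psi\|\,\|D(I)\|_\op\le R\sqrt{\tau\nu_g}=\sigma\sqrt{\nu_g}.
$$
So \eqref{e:lin} follows from \eqref{e:m1}. Using \eqref{e:m3}, and \eqref{e:m2} for both blocks, we bound the left side of \eqref{e:bil} by $\sigma^2\sqrt{\nu_g\nu_{g'}}\,\{4z(d,x)+6\sqrt{dx}+1\}$. The term in braces is at most $10z(d,x)$.
\end{proof}

\begin{Lemma}\label{l:bal}
Put $\Lambda_i=\ell_i\hat C+\tau$. If $g\ge1+\|\hat C\|_\op/\tau$ and
\begin{equation}\label{e:comp}
K^{-1}\Lambda_i\le G(J_i)+\tau\le K\Lambda_i,\qquad1\le i\le m,
\end{equation}
then $I$ is balanced.
\end{Lemma}

\begin{proof}
Let $s_i=\|\Lambda_i^{-1/2}S_i\|_\op$. By \eqref{e:rec},
$$
\Lambda_i^{-1/2}S_{i+1}=\bigl\{1-K^{-1}\Lambda_i^{-1/2}(G(J_i)+\tau)\Lambda_i^{-1/2}\bigr\}\Lambda_i^{-1/2}S_i .
$$
By \eqref{e:comp}, the operator in braces lies between $0$ and $1-K^{-2}\le\rho^2$. The lengths $\ell_i$ do not increase, so $\Lambda_{i+1}/\ell_{i+1}\ge\Lambda_i/\ell_i$. Therefore $\ell_{i+1}s_{i+1}^2\le\rho^4\ell_is_i^2$. Also $\ell_1s_1^2\le1$, because $\ell_1BB^*\le\Lambda_1$. With \eqref{e:ell} this gives
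\begin{equation}\label{e:si}
s_i^2\le\rho^{4(i-1)}/\ell_i\le4K^2\rho^{3(i-1)}/g .
\end{equation}
The weights in \eqref{e:rec} satisfy
$$
\sum_{n\in J_i}a_na_n^*=U_i^*G(J_i)U_i\le KU_i^*\Lambda_iU_i\le s_i^2/K.
$$
By \eqref{e:si}, the sum of these bounds is at most $8K^3/g\le\nu_g$. So no weight is replaced by zero.

It follows that $\sum_{J_i}X_na_n^*=G(J_i)U_i=S_i-S_{i+1}-\tau U_i$, and hence
$$
D(I)=S_{m+1}+\tau\sum_{i=1}^mU_i .
$$
Since $\Lambda_i\ge\tau$, we have $\tau\|U_i\|_\op\le\sqrt\tau\,s_i/K\le2\sqrt{\tau/g}\,\rho^{i-1}$. These terms add up to at most $4K^2\sqrt{\tau/g}$. Finally,
$$
\|S_{m+1}\|_\op\le\|\Lambda_m\|_\op^{1/2}\rho^2s_m\le(\|\hat C\|_\op+\tau)^{1/2}\rho^{2m}\le(\|\hat C\|_\op+\tau)^{1/2}/g\le\sqrt{\tau/g}.
$$
Thus $\|D(I)\|_\op\le5K^2\sqrt{\tau/g}=\sqrt{\tau\nu_g}$.
\end{proof}

\begin{Lemma}\label{l:sig}
Suppose that Assumptions \ref{a:R} and \ref{a:X} hold and that $K\ge K_1^2$. There are $A_0=A_0(K_0,K)$ and $g_0=g_0(C,\tau,K_0,K)$ with the following properties.

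(i) A block of length $g$, $g_0\le g\le h$, is balanced except with probability $A_0e^{-\sqrt g/A_0}$.

(ii) If $h\ge g_0$ and $\kappa^2\ge16K_1^2(\lambda_{d+1}\|\Delta\|^2+\sigma^2/h)$, then $\|\Delta B\|^2\ge\kappa^2/(2K_1)$ except with probability $A_0e^{-\sqrt h/A_0}$.
\end{Lemma}

\begin{proof}
(i) By \eqref{e:ell} and Theorem \ref{t:gram}, the pilot and $J_1,\dots,J_m$ all satisfy \eqref{e:reg}, except with probability $2(g+1)\exp(-\sqrt g/(4K^2K_1))$. Now $\Lambda_i$ is a convex combination of $h\hat C+\tau$ and $\tau$. So it lies between $K_1^{-1}(\ell_iC+\tau)$ and $K_1(\ell_iC+\tau)$, and \eqref{e:comp} follows. Also $\|\hat C\|_\op\le K_1(\lambda_1+\tau)$, so Lemma \ref{l:bal} applies if $g_0$ is large.

(ii) If the pilot satisfies \eqref{e:reg}, then $\hat C\ge C/K_1-\tau/h$. By the min-max principle, $\hat\lambda_{d+1}\le K_1(\lambda_{d+1}+\tau/h)$. Since $\tau\|\Delta\|^2\le4\sigma^2$, we get
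$$
\|\Delta B\|^2\ge\tr(\Delta\hat C\Delta^*)-\hat\lambda_{d+1}\|\Delta\|^2\ge\frac{\kappa^2}{K_1}-K_1\lambda_{d+1}\|\Delta\|^2-\frac{8K_1\sigma^2}h\ge\frac{\kappa^2}{2K_1}.\qedhere
$$
\end{proof}

In the next three proofs $\xi_j$ stands for $\xi(I_j)$.

\begin{proof}[{\bf Proof of Theorem \ref{t:level}}]
If $\Psi_n$ is constant on $W$, then $T=\la\xi_3-\xi_1,\xi_4-\xi_2\ra$. We apply \eqref{e:bil} to the four pairs of blocks. The probability that $W$ is flagged by a given $(d,K)$ is then at most $20\phi(x(h,d,K))$. There are at most $N/h$ intervals of length $6h$. By \eqref{e:x}, the total probability is at most
$$
\alpha\sum_h\frac hN\ \sum_K\frac1K\ \sum_d\frac1{(1+\log_2d)^2}\le\alpha\cdot\frac13\cdot1\cdot2<\alpha .
$$
Disjoint intervals on which $\Psi_n$ is not constant contain different change-points, so $\hat r\le r$ outside this event.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:power}}]
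Let $K$ be the smallest power of two with $K\ge K_1^2$, and let $x=x(h,d,K)$, so that $x\le KL$. Choose the multiple $t$ of $h$ with $t+3h<k\le t+4h$. Then $W=(t,t+6h]$ is contained in $(k-4h,k+3h]$. With $\Theta=\Delta B$ we have
$$
T=\la\Theta+\xi_3-\xi_1,\ \Theta+\xi_4-\xi_2\ra .
$$
By Lemma \ref{l:sig}, outside an event of probability $5A_0e^{-\sqrt h/A_0}$ the four blocks are balanced and $\|\Theta\|^2\ge\kappa^2/(2K_1)$. We use \eqref{e:lin} and \eqref{e:bil} four times each. Outside a further event of probability $28\phi(x)\le\alpha(h/N)^2$,
$$
T\ge\|\Theta\|^2-12\sigma\|\Theta\|\sqrt{\nu_hx}-40\sigma^2\nu_hz(d,x)\ge\tfrac12\|\Theta\|^2-112\sigma^2\nu_hz(d,x).
$$
Thus \eqref{e:flag} holds if $\|\Theta\|^2>304\sigma^2\nu_hz(d,x)$. Since $\nu_hz(d,x)\le25K^5(\sqrt{dL}+L)/h$, this follows from \eqref{e:snr} when $A$ is large.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:date}}]
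Take $K_*=K_1^2$. The claim is trivial unless $A\omega\le y<h$, so we assume this. In particular $\kappa^2\ge A\sigma^2/h$. By Lemma \ref{l:sig} we may work on the event that $I_1,\dots,I_4$ are balanced and $\Theta=\Delta B$ satisfies $\|\Theta\|^2\ge\kappa^2/(2K_1)$.

Call a cell that does not contain $k$ \emph{correct} if it lies to the left of $k$ and $Q(J)<0$, or to the right of $k$ and $Q(J)>0$. Suppose that $k$ is in the $i$th cell of the current interval and the other three cells are correct. Then $j\in\{i-1,i\}$, so the $i$th cell is kept.

Let $g_1$ be the largest power of two with $2g_1\le y$. Then $y/4<g_1\le h/4$. If $k$ is retained at all steps with cell length $g\ge g_1$, then $|\hat k-k|\le y$. For a given $g$, the cells that matter are the three on each side of the cell containing $k$, as far as they lie in $I_*$. These are at most six nonrandom cells.

For such a cell $J$,
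$$
Q(J)=\bigl\la\Theta+\xi_3-\xi_1,\ \pm\tfrac12\Theta+\xi(J)-\tfrac12(\xi_2+\xi_4)\bigr\ra,
$$
with the plus sign if $J$ is to the right of $k$. We apply \eqref{e:lin} five times and \eqref{e:bil} six times, and use $\nu_h\le\nu_g$. If $J$ is balanced, then outside an event of probability $40\phi(x)$
\begin{equation}\label{e:Q}
\bigl|Q(J)\mp\tfrac12\|\Theta\|^2\bigr|\le9\sigma\|\Theta\|\sqrt{\nu_gx}+40\sigma^2\sqrt{\nu_g\nu_h}\,z(d,x).
\end{equation}
Take $x=g/(A_1\omega)$ with a constant $A_1\ge1$. Then $x\ge1$ if $A\ge4A_1$. By the definition of $\omega$,
$$
\sigma^2\nu_gx\le25K^4\kappa^2/A_1,\qquad\sigma^2\sqrt{\nu_g\nu_h}\,z(d,x)\le25K^4\kappa^2(A_1^{-1/2}+A_1^{-1}).
$$
For large $A_1=A_1(K_0,K)$ the right side of \eqref{e:Q} is therefore less than $\|\Theta\|^2/2$, and $J$ is correct. By Lemma \ref{l:sig}(i), the probability that some relevant cell is not correct is at most
$$
6\sum_{g=g_1,2g_1,4g_1,\dots}\Bigl\{40\,\phi\Bigl(\frac g{A_1\omega}\Bigr)+A_0e^{-\sqrt g/A_0}\Bigr\}.
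$$
Since $\sum_{i\ge0}\phi(2^ix)\le2\phi(x)$ for $x\ge1$, and $g_1>y/4$, the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{t:low1} and \ref{t:low2}}\label{s:lowproofs}

We use the variance matching device of Verzelen and Villers (2010). Put $s=\sigma/3$ and $Z_{n,j}=\la X_n,v_j\ra/\sqrt{\lambda_j}$. For a finite vector $b$ with $|b|^2\le1/2$, let $P_b$ be the law of $(X_n,Y_n)$ when
$$
\Psi_n=s\sum_jb_j\lambda_j^{-1/2}wv_j^*,\qquad s_n=s(1-|b|^2)^{1/2}.
$$
Then $\|\Psi_nC^{1/2}\|=s|b|$. The relevant $Z_{n,j}$ and $\la Y_n,w\ra/s$ form a Gaussian vector with covariance
$$
1+N_b,\qquad N_b=\begin{pmatrix}0&b\\ b^*&0\end{pmatrix}.
$$
The other coordinates are independent of this vector, and their law does not depend on $b$. Gaussian integration gives
\begin{equation}\label{e:chi}
\int\frac{dP_b}{dP_0}\frac{dP_{b'}}{dP_0}\,dP_0=\det(1-N_bN_{b'})^{-1/2}=\frac1{1-b\cdot b'}.
\end{equation}

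\begin{proof}[{\bf Proof of Theorem \ref{t:low1}}]
We may assume that $52c\le1$. Let $M=(\lfloor N/h\rfloor-2)|\mathcal D|$, so that $e^L=eM$. Choose a block and a dimension $d\in\mathcal D$ uniformly at random. Put $d'=\lceil d/2\rceil$ and $\beta=\kappa_d^2/s^2\le1/2$. Let $b_j=(\beta/d')^{1/2}\zeta_j$ for $d/2<j\le d$, with independent random signs $\zeta_j$, and let $b_j=0$ otherwise. The observations have law $P_b$ on the chosen block and $P_0$ elsewhere.

We bound the $\chi^2$-divergence of this mixture from the null law by taking two independent draws from the prior. Draws with different blocks contribute nothing, by independence. Draws with different $d$ contribute nothing, by \eqref{e:chi}, since then $b\cdot b'=0$. For $|u|\le1/2$ we have $(1-u)^{-h}\le e^{2h|u|}$, so
$$
\chi^2\le\frac1M\max_{d\in\mathcal D}\bigl(Ee^{V}-1\bigr),\qquad V=2h\beta\,|\zeta\cdot\zeta'|/d'.
$$
Since $h\beta\le13c(\sqrt{d'L}+L)$,
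$$
\frac V{52c}\le\frac{(\sqrt{d'L}+L)\,|\zeta\cdot\zeta'|}{2d'}.
$$
The right side is at most $L$ if $d'<L$, and at most $(L/d')^{1/2}|\zeta\cdot\zeta'|$ otherwise. In both cases $E\exp(V/(52c))\le2e^L=2eM$. By Jensen's inequality and concavity,
$$
Ee^V\le(2eM)^{52c}\le1+104\,e\,cM .
$$
Hence $\chi^2\le104\,e\,c$, and the total variation distance is at most $\frac12(\chi^2)^{1/2}\le9\sqrt c$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:low2}}]
Put $\beta=\kappa^2/s^2\le1/2$ and $b=(\beta/d)^{1/2}(\zeta_1,\dots,\zeta_d)$, with independent random signs. Let $\Pi$ and $\Pi'$ be the resulting mixture laws when the change from $P_0$ to $P_b$ occurs at $k_0$ and at $k_0+g$, respectively. We apply the chain rule to the Kullback--Leibler divergence $KL(\Pi,\Pi')$, revealing the observations in the order $N,N-1,\dots,1$. Only the $g$ indices $k_0<n\le k_0+g$ contribute.

For such $n$, the conditional law of the $n$th observation is $P_0$ under $\Pi'$. Under $\Pi$ it is the posterior mixture of the $P_b$. Let $\bar b$ be the posterior mean. We bound the Kullback--Leibler divergence by the $\chi^2$-divergence, and use \eqref{e:chi} with $(1-u)^{-1}\le1+u+2u^2$ for $|u|\le1/2$. The contribution of $n$ is then at most
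$$
E|\bar b|^2+2\beta^2\le2\beta .
$$

We need a second bound for $E|\bar b|^2$. Revealing all signs except $\zeta_j$ can only increase the second moment of the posterior mean of $\zeta_j$. Given those signs, let $p_+$ and $p_-$ be the two densities of the observations after $n$. That second moment is
$$
\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\int(\sqrt{p_+}-\sqrt{p_-})^2\le KL(p_+,p_-)\le\frac{2N\beta}{d(1-\beta)}\le\frac{4N\beta}d .
$$
Hence $E|\bar b|^2\le4N\beta^2/d$. Since $d\le N$ and $\beta=9\kappa^2/\sigma^2$, we conclude that
$$
KL(\Pi,\Pi')\le g\min\Bigl(2\beta,\frac{6N\beta^2}d\Bigr)\le972\,g\Bigl(\frac{\sigma^2}{\kappa^2}+\frac{\sigma^4d}{N\kappa^4}\Bigr)^{-1}\le\frac12 .
$$
By Pinsker's inequality, the total variation distance between $\Pi$ and $\Pi'$ is at most $1/2$. The events $\{|\hat k-k_0|<g/2\}$ and $\{|\hat k-k_0-g|<g/2\}$ are disjoint. So the error is at least $g/2$ with probability at least $1/4$ under one of the two mixtures, and therefore under one of its components.
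\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. \emph{Adv. Neural Inf. Process. Syst.} 24.
\item Aue, A., H\"ormann, S., Horv\'ath, L. and Hu\v skov\'a, M. (2014). Dependent functional linear models with applications to monitoring structural change. \emph{Statist. Sinica} 24.
\item Cho, H. and Li, H. (2025). Covariance scanning for adaptively optimal change point detection in high-dimensional linear models. arXiv:2507.02552.
\item Deshpande, Y., Javanmard, A. and Mehrabi, M. (2023). Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. \emph{J. Amer. Statist. Assoc.} 118.
\item Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. \emph{Proc. 35th Int. Conf. on Machine Learning}.
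\item Fryzlewicz, P. (2024). Narrowest significance pursuit: inference for multiple change-points in linear models. \emph{J. Amer. Statist. Assoc.} 119.
\item Hansen, B. E. (2000). Testing for structural change in conditional models. \emph{J. Econometrics} 97.
\item Hilgert, N., Mas, A. and Verzelen, N. (2013). Minimax adaptive tests for the functional linear model. \emph{Ann. Statist.} 41.
\item Horv\'ath, L., Hu\v skov\'a, M. and Kokoszka, P. (2010). Testing the stability of the functional autoregressive process. \emph{J. Multivariate Anal.} 101.
\item Horv\'ath, L. and Reeder, R. (2012). Detecting changes in functional linear models. \emph{J. Multivariate Anal.} 111; arXiv:1105.0015.
\item Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17.
\item Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.
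\item Kowshik, S., Nagaraj, D., Jain, P. and Netrapalli, P. (2021). Streaming linear system identification with reverse experience replay. \emph{Adv. Neural Inf. Process. Syst.} 34.
\item Kumar, S., Xu, H., Cho, H. and Wang, D. (2024). Estimation and inference for change points in functional regression time series. arXiv:2405.05459; \emph{Statist. Sinica}, doi:10.5705/ss.202024.0234.
\item Kutta, T., Dierickx, G. and Dette, H. (2022). Statistical inference for the slope parameter in functional linear regression. \emph{Electron. J. Stat.} 16.
\item Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49.
\item Pilanci, M. and Wainwright, M. J. (2016). Iterative Hessian sketch: fast and accurate solution approximation for constrained least-squares. \emph{J. Mach. Learn. Res.} 17.
\item Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. \emph{Electron. J. Stat.} 17.
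\item Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: towards a sharp analysis of linear system identification. \emph{Proc. 31st Conf. on Learning Theory}.
\item Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} 24.
\item Verzelen, N. and Villers, F. (2010). Goodness-of-fit tests for high-dimensional Gaussian linear models. \emph{Ann. Statist.} 38.
\item Wang, R. and Shao, X. (2023). Dating the break in high-dimensional data. \emph{Bernoulli} 29.
\end{list}}

\end{document}
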